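# A phase transition in the quenched law of large numbers for branching Brownian motion among mild obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the population size $|Z_t|$ of a branching Brownian motion among mild Poissonian obstacles in $\mathbb R^d$, $d\ge1$, with its quenched mean $m_t$. The known laws of large numbers give $\log(|Z_t|/m_t)=o(t/(\log t)^{2/d})$. We reduce the error to $t/(\log t)^{2+4/d+o(1)}$ and show that this is optimal. More precisely, there is a *critical branching rate*: below it the population falls short of its mean by exactly this order, and above it the error is at most a power of $\log t$. When the average branching rate exceeds half the maximal one, $|Z_t|/m_t$ is almost surely bounded away from zero and infinity, and we identify its limit points. For no choice of parameters does the ratio converge to a nonzero limit.

*MSC:* Primary 60J80; secondary 60K37, 60J65, 60F15

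*Keywords:* Poissonian obstacles; Branching Brownian motion; Lyapunov exponents; Phase transition

# 1. Introduction

## 1.1. Model

Let $\omega$ be a Poisson point process on $\mathbb R^d$ with intensity $\nu>0$ and law $\mathbf P$. Write $K_k$ for its closed $k$-neighborhood, with $K_\infty=\mathbb R^d$. Fix $a>0$ and $0\le\beta_1<\beta_2$, and set
$$K:=K_a,\qquad \gamma:=\beta_2-\beta_1,\qquad V:=\gamma1_K .$$
Given $\omega$, the particles of $Z$ move as independent Brownian motions and split in two at rate $\beta(x):=\beta_2-V(x)$. The law of $Z$ started from one particle at $x$ is $P^\omega_x$, and $P^\omega:=P_0^\omega$. We study
$$R_t:=|Z_t|/m_t,\qquad m_t:=E^\omega|Z_t| .$$

We denote Brownian motion by $(W,\mathbb P_x)$, and put $B_r:=B(0,r)$ and $b_y:=1_{B(y,1)}$. "Almost surely" means $P^\omega$-a.s. for $\mathbf P$-almost every $\omega$. Positive constants $c,C$ change from line to line. They may depend on the model and on quantities fixed during a proof.

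## 1.2. Motivation

(1) *Laws of large numbers.* Engländer [6] introduced the model, with $\beta_1>0$. His main theorem is equivalent to
$$\log R_t=o\big(t/(\log t)^{2/d}\big)\tag{1}$$
in $P^\omega$-probability. Öz [12] proved that (1) holds almost surely, and allowed $\beta_1=0$. This is the strongest result known to us. Öz points out that a refinement is hindered by the lack of precise asymptotics for $m_t$. We compare $|Z_t|$ with $m_t$ without computing either.

(2) *The population and its mean.* For Pareto distributed branching rates on the lattice, the population and its mean grow by different mechanisms [11]. We find that a difference already occurs for rates taking two values.

(3) *Wavefronts.* The study of one-dimensional random KPP fronts in [3, 4] uses the assumption that the front is faster than a critical velocity. Our condition $\beta_2>\beta_c$ is a counterpart of that assumption. The ratio $2$ between the largest and smallest rates, which appears in Corollary 4, also occurs in [4].

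(4) *Crossing a Poissonian potential.* Our critical rate is expressed through Lyapunov exponents. Their existence, fluctuations and crossing times were studied by Sznitman [14, 15, 17]. We adapt his methods to potentials that are slightly negative in places.

We address three questions. What is the optimal error in (1)? When is $|Z_t|$ comparable to $m_t$? Can $R_t$ have a positive limit, as it does without obstacles?

## 1.3. Outline

Section 2 defines the critical rates, Section 3 states the results, and Section 4 lists what remains open. Section 5 contains preparations and proves the preliminary claims. Sections 6–8 prove the theorems. Two estimates on the environment are proved in the appendices.

# 2. Some preliminary claims

For a bounded potential $U$, let
$$T^U_tf(x):=\mathbb E_x\big[e^{-\int_0^tU(W_s)ds}f(W_t)\big],\qquad u_U(t,x):=T_t^U1(x),\qquad G_U:=\int_0^\infty T_t^U\,dt,$$
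$$\Gamma_U(x,y):=\langle b_x,G_Ub_y\rangle,\qquad A_U(y):=-\log\Gamma_U(0,y).$$
We write $T_t$ and $u$ when $U=V$. For a constant potential $\lambda>0$, one has $A_\lambda(y)\sim\sqrt{2\lambda}\,|y|$ as $|y|\to\infty$.

**Claim 1 (Expected growth; [6, Claim 3], from [17, Theorem 4.5.1]).** *One has $m_t=e^{\beta_2t}u(t,0)$. There is $c(d,\nu)>0$ such that, $\mathbf P$-a.s.,*
$$-\log u(t,0)\sim c(d,\nu)\,t/(\log t)^{2/d}.\tag{2}$$

For $k\in\mathbb N\cup\{\infty\}$, put $U_{k,\lambda}:=V+\lambda1_{K_k}$. Taking $k$ finite allows slightly negative values of $\lambda$.

**Claim 2 (Lyapunov exponents).** *There are numbers $\mu_k>0$ for $k\in\mathbb N$, with $\mu_\infty:=0$, and deterministic functions $\alpha_k$ on $[-\mu_k,1]$ with the following property. For each $k$, $\mathbf P$-a.s., for all large $|y|$ and all $\lambda\in[-\mu_k,1]$,*
$$\big|A_{U_{k,\lambda}}(y)-\alpha_k(\lambda)|y|\big|\le C_k|y|^{2/3}.\tag{3}$$
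*The functions $\alpha_k$ are concave, nondecreasing, and Lipschitz uniformly in $k$.*

The number $\alpha:=\alpha_k(0)$ does not depend on $k$. Define
$$\tau:=\sup_{k<\infty}\alpha_k'(0-),\qquad \tau_+:=\alpha_\infty'(0+),\qquad \beta_c:=\frac\alpha\tau,\qquad\beta_c^+:=\frac\alpha{\tau_+}.$$
These quantities depend only on $d,\nu,a,\gamma$.

**Claim 3 (Location of the critical rates).**

(i) $0<\beta_c\le\beta_c^+\le2\,\mathbf EV(0)$.

(ii) $\beta_c\to2\gamma$ *as* $\nu\to\infty$.

(iii) *If $d=1$, then $\beta_c=\beta_c^+$.*

# 3. Results

## 3.1. The optimal error

**Theorem 1 (Phase transition).** *Let $d\ge1$.*

(i) *For all parameters there is $C$ such that almost surely, for all large $t$,*
$$-C\,\frac{t(\log\log t)^2}{(\log t)^{2+4/d}}\le\log R_t\le2\log t .$$

(ii) *If $\beta_2<\beta_c$, then $R_t=\exp(-t^{1-o(1)})$ almost surely. Moreover, for every $\eta>0$,*
$$\lim_{t\to\infty}(\mathbf P\otimes P^\omega)\Big(\log R_t\le-\frac t{(\log t)^{2+4/d+\eta}}\Big)=1 .$$

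(iii) *If $\beta_2>\beta_c$, then $\log R_t=O((\log t)^{10})$ almost surely.*

The event in (ii) holds almost surely along a deterministic subsequence. Thus the exponent $2+4/d$ is optimal in the quenched sense as well.

## 3.2. Comparison up to constants

Let $\mathcal H=\mathcal H(\omega)$ be the set of locally uniform limit points of $u(t,\cdot)/u(t,0)$ as $t\to\infty$. By Lemma 9 below, it is compact, and each $h\in\mathcal H$ gives a martingale $M_n(h):=e^{-\beta_2n}\langle Z_n,h\rangle$.

**Theorem 2.** *If $\beta_2>\beta_c^+$, then almost surely*
$$0<\liminf_{t\to\infty}R_t\le\limsup_{t\to\infty}R_t<\infty .$$
*More precisely, $M_n$ converges uniformly on $\mathcal H$ to a continuous, strictly positive function $M$. The set of limit points of $R_t$ is $M(\mathcal H)$.*

One cannot improve this to convergence.

**Theorem 3.** *For all parameters and $\mathbf P$-almost every $\omega$, the ratio $R_t$ does not converge in $P^\omega$-probability to any limit other than zero.*

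Claim 3 turns Theorems 1 and 2 into explicit criteria.

**Corollary 4.** *The conclusion of Theorem 2 holds whenever $\mathbf E\beta(0)>\beta_2/2$. In particular, it holds for every $\nu$ if $\beta_2\le2\beta_1$. If $\beta_2>2\beta_1$, then the conclusion of Theorem 1(ii) holds for all large $\nu$.*

**Remark 5 (Heuristics).** The mean is carried by paths that travel to a clearing at distance about $t\delta$. Here $\delta=(\log t)^{-1-2/d}$ is the difference between the growth rates of competing clearings. Each unit of distance costs a factor $e^{-\alpha}$ and takes time $\tau$, during which branching supplies a factor $e^{\beta_2\tau}$. If $\beta_2\tau<\alpha$, no actual particle makes this journey. The population must first multiply in an inferior clearing for a time of order $t\delta$, and so it loses a factor of about $e^{-t\delta^2}$.

# 4. Further problems

**Problem 6.** What is the order of $\log R_t$ when $\beta_2=\beta_c$? Only Theorem 1(i) and Theorem 3 apply there.

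**Problem 7.** Is $\beta_c=\beta_c^+$ for $d\ge2$? We have not proved this. It would extend Theorem 2 to all $\beta_2>\beta_c$, as in dimension one.

# 5. Preparations

## 5.1. Analytic tools

We use Harnack's inequalities in the following forms [1, 8].

**(H1)** If $h>0$ and $|\Delta h|\le Ch$ on $\mathbb R^d$, then $|\nabla\log h|\le C'$.

**(H2)** Suppose $v\ge0$ solves $\partial_tv=\frac12\Delta v-Uv$ for $t>0$, with $|U|\le C$. Then $v(t,x)\le C'v(t+s,y)$ for $t\ge1$, $1\le s\le2$ and $|x-y|\le2$.

Let $\mathcal E_U(\phi):=\int(\frac12|\nabla\phi|^2+U\phi^2)$, and let $\Lambda(U)$ be the bottom of the corresponding spectrum. If $\sum\chi_i^2=1$, then
$$\sum_i\mathcal E_U(\chi_i\phi)=\mathcal E_U(\phi)+\tfrac12\sum_i\int|\nabla\chi_i|^2\phi^2.\tag{4}$$

Let $I$ be a unit cube within distance $k\ge1$ of a Poisson point. Cut $I$ into boundedly many pieces of diameter less than $a$, and slide each piece into the obstacle. Cauchy–Schwarz along the segments bounds $\int_I\phi^2$ by $Ck$ times the energy within distance $Ck$ of $I$. Consequently
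$$\int_I\phi^2\le Ck\,\mathcal E_V(\phi),\qquad\int_{K_k}\phi^2\le Ck^{d+1}\mathcal E_V(\phi),\tag{5}$$
with $C$ independent of $\nu$.

## 5.2. The mean

Put $V_r:=\gamma1_{K\cup B_r^c}$ and $\Lambda_r:=\Lambda(V_r)$.

**Lemma 8.** *Let $0\le U\le\gamma$ and $0\le s\le t$. Then:*

(a) $u_U(t,x)\le u_U(s,x)\le e^{\gamma(t-s)}u_U(t,x)$ *and* $|\nabla\log u_U|\le C$.

(b) $u_U(t,x)\le(2+t)^Ce^{-\Lambda(U)(t-s)}u_U(s,x)$.

(c) $u_U(t-s,x)\le(2+s)^Cu_U(t,x)^{1-s/t}$.

(d) *If $r,t\ge1$ and $\Lambda_r\le\gamma/2$, then $T_t^{V_r}b_0\ge e^{-Cr-t\Lambda_r}$ on $B_1$, and $u_{V_r}(t,\cdot)\ge e^{-Cr-t\Lambda_r}$ on $B_r$.*

**Proof.** Omit the index $U$. The first part of (a) is immediate. It gives $-\gamma u\le\partial_tu\le0$, so (H1) gives the second.

Let $p_t$ be the kernel of $T^U_t$, and put $f(t):=\|p_{t+1}(x,\cdot)\|_2$. By the spectral theorem, $f$ is log-convex and $f(t)\le e^{-\Lambda(U)(t-s)}f(s)$. Also
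$$cf(t)\le u(t,x)\le(2+t)^Cf(t).$$
The first bound is Minkowski's inequality. For the second, (a) and a Gaussian tail bound place half the mass of $p_{t+1}(x,\cdot)$ in $B(x,C(t+1))$, and Cauchy–Schwarz applies. This proves (b). It also proves (c) with $(2+t)^C$ in place of $(2+s)^C$.

To improve the prefactor, let $1\le s\le t/2$. The weaker bound and Cauchy–Schwarz give
$$u(t-s,x)\le(2+2s)^C\,T^U_{t-2s}\big[u(2s,\cdot)^{1/2}\big](x)\le(2+2s)^C\sqrt{u(t-2s,x)\,u(t,x)} .$$
Thus $F(s):=s^{-1}\log[u(t-s,x)/u(t,x)]$ satisfies $F(s)\le F(2s)+Cs^{-1}\log(2+s)$. Double $s$ until it exceeds $t/2$, and then apply the weaker bound. The errors sum to at most $Cs^{-1}\log(2+s)$, which proves (c). The case $s\le1$ follows from (a).

In (d), $\Lambda_r$ lies below the essential spectrum, so it has a positive normalized eigenfunction $\phi$. Since $\gamma\int_{B_r^c}\phi^2\le\Lambda_r$, we have $\int_{B_r}\phi^2\ge1/2$. By (H1), $\phi\ge e^{-Cr}$ on $B_1$. Hence, on $B_1$,
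$$T_t^{V_r}b_0\ge c\langle b_0,T^{V_r}_{t-1}b_0\rangle\ge ce^{-t\Lambda_r}\langle b_0,\phi\rangle^2 .$$
The last assertion follows from (a). □

A Gaussian tail bound gives
$$u_{V_r}(s,x)\le u(s,x)\le u_{V_r}(s,x)+Ce^{-ct}\qquad(s\le t,\ |x|\le r-t).\tag{6}$$
Compare (2) with (b) for $r=t$, and with (d) for $r=t/(\log t)^3$. This gives, $\mathbf P$-a.s.,
$$\Lambda_r\sim c(d,\nu)(\log r)^{-2/d}.\tag{7}$$

**Lemma 9.** *For almost every $\omega$, every sequence $t\to\infty$ has a subsequence along which $u(t-s,x)/u(t,0)\to h(x)$ locally uniformly in $(s,x)$. The limit is positive, $\log h$ is $C$-Lipschitz, and $T_sh=h$ for $s\ge0$. In particular, $m_{t+s}/m_t\to e^{\beta_2s}$.*

**Proof.** The argument is in the spirit of [10]. By Lemma 8(a), subsequential limits $v(s,x)$ exist, and $v(s,\cdot)=T_rv(s+r,\cdot)$. By Lemma 8(c) and (2),
$$v(s,x)\le v(s+r,x)\le(2+r)^Cv(s,x).$$
Let $\theta:=\sup_{s,x}v(s+1,x)/v(s,x)$ and $F(s,x):=\theta v(s,x)-v(s+1,x)\ge0$. By (H2), $F(s+1,x)\le CF(s,x)$. Hence $v(s+n,x)\ge\theta^nv(s,x)-C_nF(s,x)$. Since $\inf F/v=0$, we obtain $\theta^n\le(2+n)^C$ for every $n$. So $\theta=1$, and $v$ does not depend on $s$. □

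The next lemma is proved in Appendix A. For earlier results on the scale $(\log r)^{-1-2/d}$, see [16, 18].

**Lemma 10.** (a) *$\mathbf P$-a.s., for all large $n$,*
$$\Lambda_{n/(\log n)^{10}}-\Lambda_n\le\varepsilon_n:=C\,\frac{\log\log n}{(\log n)^{1+2/d}} .$$

(b) *If $r\to\infty$ and $\rho/r\to\infty$, then $\mathbf P\big(\Lambda_r-\Lambda_\rho\ge(\log r)^{-1-2/d-\eta}\big)\to1$ for every $\eta>0$.*

## 5.3. From the mean to the population

As in [6, 12], we first produce many particles and then use their independent descendants.

**Lemma 11.** *Almost surely, $\liminf_n n^{-1}\log Z_n(B_1)>0$.*

**Proof.** A particle in a given unit ball has a descendant in another given unit ball, a given time later, with probability bounded below. By Chebyshev's inequality and Borel–Cantelli, exponential growth in one unit ball along an arithmetic progression therefore implies exponential growth in every unit ball along all integers. So the $P_x^\omega$-probability $w(x)$ of our event is a stationary random field.

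There is a ball $B(y,\ell)\subset K^c$ whose principal Dirichlet eigenvalue is less than $\beta_2$. For some integer $n_0$, every particle in $B(y,1)$ then has on average at least four descendants in $B(y,1)$ after time $n_0$, with bounded variance. So $j$ such particles produce fewer than $2j$ with probability at most $C/j$. The number can thus double forever, and $w>0$ everywhere.

Let $X_i$ be the positions at time $1$. Keeping only a tagged line of descent, we get
$$1-w(x)\le E_x^\omega\prod_i(1-w(X_i))\le\mathbb E_x(1-w(W_1)).$$
The two ends have the same $\mathbf P$-mean, so both inequalities are equalities. Since $w>0$, this forces $w(W_1)=1$ whenever a branching has occurred. Hence $w=1$ almost everywhere, and then everywhere by the display. □

A *thinning* of $Z$ is a subpopulation obtained by lowering the branching rate, depending on space and time, and by deleting the particles in prescribed sets at prescribed times.

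**Lemma 12.** *Fix an environment for which Lemma 11 holds. Let $\sigma_n,\delta_n$ be nondecreasing, with $\log n\le\sigma_n\le n/(\log n)^2$. Suppose that for each large $n$ there are a thinning and a number $\underline m\ge1$ with $m_n\le e^{\delta_n}\underline m$, such that the mean size of the thinning at time $n$ is*

- *at least $\underline m$ when it is started at time $0$ from any point of $B_1$;*
- *at most $e^{\sigma_n}\underline m$ when it is started at any time $s\le n$ from any point.*

*Then $P^\omega$-a.s., $\log R_t\ge-\delta_{\lfloor t\rfloor}-C\sigma_{\lfloor t\rfloor}\log t$ for all large $t$.*

**Proof.** Let $N$ be the size at time $n$, and let $g(s,x)$ be its mean from $(s,x)$. The second moment formula for the thinning $Z'$ gives
$$EN^2\le EN+2\beta_2\int_0^nE\langle Z'_s,g(s,\cdot)^2\rangle\,ds\le Cne^{\sigma_n}\underline m\,EN .$$
Put $j_n:=\lceil\sigma_n\log n\rceil$. By Lemma 11, eventually $Z_{j_n}(B_1)\ge n^3e^{\sigma_n}$. On this event, run the thinning from each of those particles. The total is below half its conditional mean with probability at most $Cn^{-2}$. Hence eventually $|Z_{n+j_n}|\ge\underline m\ge e^{-\delta_n}m_n$.

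Given $t$, take $n=\lfloor t\rfloor-j_{\lfloor t\rfloor}$, and use $|Z_t|\ge|Z_{n+j_n}|$ and $m_t\le e^{\beta_2(t-n)}m_n$. □

## 5.4. Crossing paths

For $z\in\mathbb Z^d$, call the cell $I_z:=z+[0,1]^d$ *covered* if $I_z\subset K$. Let $D_z$ be the sup-distance from $z$ to the nearest index of a covered cell. Put
$$\kappa:=4d(d+1),\qquad k_z:=\max\{D_{z'}:|z-z'|_\infty\le D_{z'}^\kappa\},\qquad w_z:=(1+k_z)^\kappa .$$
An *animal* is a finite subset of $\mathbb Z^d$ that is connected by steps of sup-length one and meets $\{-1,0\}^d$. The following estimate is proved in Appendix B.

**Lemma 13.** *For $\varepsilon\in(0,1)$ there is $k(\varepsilon)\ge1$ such that the event*
$$\mathcal G_r(\varepsilon):=\Big\{\sum_{z\in\mathcal A,\ k_z\ge k(\varepsilon)}w_z^2\le\varepsilon(|\mathcal A|+r)\text{ for every animal }\mathcal A\Big\}$$
*has probability at least $1-Ce^{-r^c}$. For $\nu$ large, depending on $\varepsilon$, one can take $k(\varepsilon)=1$.*

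By (5), $\int_{I_z}\phi^2\le C_0w_z\mathcal E_V(\phi)$, with $C_0\ge1$ independent of $\nu$. Let $\mu_0\in(0,1)$ be a constant to be fixed in Lemma 14. Call $U$ *admissible* if
$$V-\mu_0\le U\le\gamma+1,\qquad\int_{I_z}\phi^2\le4C_0w_z\,\mathcal E_U(\phi)\quad\text{for all }z,\phi.\tag{8}$$
Then $\langle1_{I_z},G_U1_{I_z}\rangle\le4C_0w_z$. If $f$ is the indicator of a cell or of a unit ball, then $(-\frac12\Delta+U)G_Uf=f\le CG_Uf$, so (H1) applies to $G_Uf$. In particular,
$$c\le G_U1_{I_z}\le Cw_z\quad\text{on }I_z.\tag{9}$$

Given $y$, define a probability law on paths with duration $\zeta$ by
$$Q_U(d\zeta,dW):=\frac{e^{-\int_0^\zeta U(W_s)ds}\,b_y(W_\zeta)}{\Gamma_U(0,y)}\,d\zeta\int_{B_1}\mathbb P_x(dW)\,dx .$$
Its mean occupation density is $q_U=(G_Ub_0)(G_Ub_y)/\Gamma_U(0,y)$. We write $q_U(S)$ for $\int_Sq_U$. When $\int q_U<\infty$, Jensen's inequality gives, for every bounded $U'$,
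$$A_{U'}(y)\le A_U(y)+\int(U'-U)\,q_U.\tag{10}$$

**Lemma 14.** *If $\mu_0$ is small enough, the following holds for $r\ge1$, $|y|\le r$ and admissible $U$. Let $N$ be the $Q_U$-mean number of cells visited. On $\mathcal G_r(1/2)$,*
$$N+\int q_U+\sum_zq_U(I_z)^2\le Cr.\tag{11}$$
*On $\mathcal G_r(\varepsilon)$, with $C_1$ independent of $\nu$ and $\varepsilon$,*
$$\sum_{z:\,k_z\ge k(\varepsilon)}q_U(I_z)\le C_1\varepsilon\Big(r+\int q_U\Big).\tag{12}$$

**Proof.** Write $q=q_U$, and let $\pi_z$ be the probability of visiting $I_z$. The strong Markov property at the first visit, (H1) for $G_Ub_y$, and (9) give
$$c\pi_z\le q(I_z)\le Cw_z\pi_z ,$$
with constants independent of $\nu$ and $\mu_0$. The visited cells form an animal. This proves (12), and on $\mathcal G_r(1/2)$ it gives
$$\int q+\sum_z q(I_z)^2\le C(N+r).$$

On that event we also have $\sum_{k_z<k(1/2)}\pi_z\ge(N-r)/2$. Each cell in this sum is within bounded distance of a covered cell, and $\log q$ is Lipschitz. Therefore $\int Vq\ge c(N-r)$.

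Now apply (10) with $U'\equiv\mu_0$, and use $A_U(y)\le Cr$. We get
$$c(N-r)\le\int Vq\le C_{\mu_0}r+2\mu_0\int q\le C_{\mu_0}r+C\mu_0(N+r).$$
For small $\mu_0$ this proves (11), provided that $\int q<\infty$. The proviso holds for $U+\lambda$ with $\lambda>0$, and we let $\lambda\downarrow0$. □

## 5.5. Proof of Claim 2

We follow the scheme of [15]: concentration, and then approximate additivity from rotation invariance. For finite $k$, use (5) to choose $\mu_k\in(0,\mu_0]$ such that $\mathcal E_{U_{k,-\mu_k}}\ge\frac12\mathcal E_V$. Then $U=U_{k,\lambda}$ is admissible for $\lambda\in[-\mu_k,1]$. We omit the index $U$; all estimates are uniform in $\lambda$. We have
$$\Gamma(x,y)^2\le\Gamma(x,x)\Gamma(y,y),\qquad c\le\Gamma(x,x)\le C(1+\operatorname{dist}(x,\omega)).\tag{13}$$
Let $\psi(|y|)$ be the lower median of $A(y)$. By (H1) and (13), $\psi$ is Lipschitz and $\psi(0)$ is bounded.

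*Concentration.* Let $\omega_z$ be the restriction of $\omega$ to $I_z$. Changing it alters $U$ only within distance $C_k$ of $I_z$. By (10) and (11), for $|y|\le r$, each $\omega\in\mathcal G_r(1/2)$ therefore has summable weights $c_z\ge0$ such that
$$\sum_z c_z^2\le Cr,\qquad A(y;\omega')\le A(y;\omega)+\sum_zc_z1_{\{\omega_z\ne\omega'_z\}}\quad\text{for all }\omega' .$$

We use Talagrand's inequality [19, Theorem 4.1.1]. Suppose every $\omega\in F$ has weights with $\sum c_z^2\le v$ and $\sum c_z1_{\{\omega_z\ne\omega_z'\}}\ge x$ for all $\omega'\in F'$. Then $\mathbf P(F)\mathbf P(F')\le e^{-x^2/(4v)}$. (For summable weights, the countable product reduces to finite products by truncation.)

Apply this to $F=\{A(y)\le l\}\cap\mathcal G_r(1/2)$ and $F'=\{A(y)\ge l+r^{2/3}\}$, with $l=\psi(|y|)$ and with $l=\psi(|y|)-r^{2/3}$. We obtain
$$\mathbf P\big(|A(y)-\psi(|y|)|>r^{2/3}\big)\le Ce^{-r^c}\qquad(|y|\le r).\tag{14}$$

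*Additivity.* Let $\sigma$ be the entrance time of $\overline B(y,1)$, and put
$$e(x,y):=\int_{B(x,1)}\mathbb E_{x'}\big[e^{-\int_0^\sigma U};\,\sigma<\infty\big]\,dx' .$$
By the strong Markov property and (H1), the paths meeting $\overline B(y,1)$ contribute to $\Gamma(x,x'')$ an amount comparable to
$$e(x,y)\Gamma(y,x'')\asymp\Gamma(x,y)\Gamma(y,x'')/\Gamma(y,y).\tag{15}$$
Here the displayed comparison follows from the case $x''=y$.

Let $|x|=r=s+s'$ with $s,s'\ge2$. Take $y$ on the segment $[0,x]$ with $|y|=s$. Then (14) and (15) give $\psi(r)\le\psi(s)+\psi(s')+Cr^{2/3}$.

Conversely, cover the spheres $\partial B_s$ and $\partial B(x,s'-1)$ by at most $Cr^d$ unit balls, centered at points $y$ and $y'$ of the respective spheres. Two applications of (15) give
$$\Gamma(0,x)\le C\sum_{y,y'}\Gamma(0,y)\Gamma(y,y')\Gamma(y',x).$$
Bound the middle factor by (13), and apply (14) and its translates with a union bound. Altogether, for all $s,s'\ge0$,
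$$|\psi(s+s')-\psi(s)-\psi(s')|\le C(1+s+s')^{2/3}.$$
Consequently $\lim_j2^{-j}\psi(2^js)$ exists and lies within $C(1+s)^{2/3}$ of $\psi(s)$. The limit is additive and Lipschitz, so it has the form $\alpha_k(\lambda)s$.

Finally, $A(y)$ is Lipschitz in $y$, and concave and nondecreasing in $\lambda$. On $\mathcal G_r(1/2)$ it is $Cr$-Lipschitz in $\lambda$ by (10) and (11), with $C$ independent of $k$. Borel–Cantelli, applied to (14) on grids of mesh $1/r$, completes the proof. □

We record two consequences for $U=V$. Let $\sigma_r$ be the exit time from $B_r$. Covering the sphere by unit balls gives
$$\mathbb E_0\,e^{-\int_0^{\sigma_r}V}\le Cr^d\max_{|y|=r}\Gamma_V(0,y)=e^{-\alpha r+o(r)}.\tag{16}$$
Next, $\int_0^tV\le\int_0^{\sigma+t}V$ implies $u(t,0)\ge c\,e(0,x)\,u(t,x)$. Combine this with (13), (15), (3), Lemma 8(c) and (2). For every $\varepsilon>0$,
$$u(t-s,x)\le C(\omega,\varepsilon)\,e^{(\alpha+\varepsilon)|x|+\varepsilon s}\,u(t,0)\qquad(0\le s\le t,\ x\in\mathbb R^d).\tag{17}$$

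## 5.6. The crossing time

**Lemma 15.** *There is $C_2\ge1$ such that, $\mathbf P$-a.s., for every $\varepsilon>0$ and all large $r$,*
$$\int q_U\le(\tau+\varepsilon)r\qquad\text{whenever }|y|\le r .$$
*This holds for $U=V$, and for all $U=V_{C_2r}-\mu$ with $0\le\mu\le\Lambda_{C_2r}-(\log r)^{-4}$.*

**Proof.** By (11), we can choose $C_2$ so that the $Q_V$-path stays in $B_{C_2r}$ with probability at least $1/2$. Then $A_U(y)\le A_V(y)+\log2$ for all the potentials in question.

We check that $U=V_{C_2r}-\mu$ is admissible. Put $L:=\log r$. Then $\mu\le CL^{-2/d}$ and $\mathcal E_U(\phi)\ge L^{-4}\|\phi\|_2^2$. The latter gives (8) when $w_z\ge L^4$.

If $w_z<L^4$, then $D_{z'}^\kappa<L^4$ whenever $|z-z'|_\infty\le2L^3$. So $B(z,L^3)\subset K_k$ with $k=CL^{4/\kappa}$. By (5), functions $f$ supported in this ball satisfy $\|f\|_2^2\le CL^{1/d}\mathcal E_V(f)$, and hence $\mathcal E_V(f)\le2\mathcal E_U(f)$. Apply (4) with a cutoff $\chi_1$ that is supported in the ball and equals one on $I_z$. This gives
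$$\mathcal E_U(\chi_1\phi)\le\mathcal E_U(\phi)+CL^{-6}\|\phi\|_2^2\le2\mathcal E_U(\phi),$$
and (8) follows.

By (11) and (12), we can fix $k$ such that $q_U(K_k^c)\le\varepsilon r/3$ for large $r$. Next fix $\mu'\in(0,\mu_k]$ with $\alpha-\alpha_k(-\mu')\le\mu'(\tau+\varepsilon/3)$. Applying (10) with $U'=U_{k,-\mu'}$, and then (3), we obtain
$$\mu'q_U(K_k)\le A_U(y)-A_{U'}(y)+\mu\int q_U\le\mu'(\tau+\varepsilon/3)r+o(r).\qquad□$$

## 5.7. Proof of Claim 3

(i) Inequality (10) with $U=V$ and $U'=V+\lambda$, together with Lemma 15, gives $\tau_+\le\tau$. Since $\tau<\infty$, it remains to prove
$$\alpha^2\le2\,\mathbf EV(0),\qquad\alpha\tau_+\ge1.\tag{18}$$
Rueß [13] obtains bounds of this kind from a variational formula. We give a direct proof.

For the first, take expectations in (10) with $U\equiv\mathbf EV(0)$ and $U'=V$. The negative part of $A_V(y)$ has bounded mean by (13), so Fatou's lemma applies.

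For the second, let $U=V+\lambda$ with $\lambda\in(0,1]$, and put
$$g:=G_Ub_0,\qquad h:=G_Ub_y,\qquad\Gamma:=\Gamma_U(0,y),\qquad J:=\tfrac12(g\nabla h-h\nabla g).$$
The field $J$ decays exponentially, and $\operatorname{div}J=hb_0-gb_y$. Test this identity against $x\cdot y/|y|$ and against $\log(h/g)$. We get
$$\int|J|\ge(|y|-2)\Gamma,\qquad\int\frac{|J|^2}{gh}=\frac12\int(gb_y-hb_0)\log\frac hg\le\Gamma\,(A_U(y)+C_\lambda).$$
Here we used $g,h\le1/\lambda$, as well as $g\ge c\Gamma$ on $B(y,1)$ and $h\ge c\Gamma$ on $B_1$. Cauchy–Schwarz now gives
$$(|y|-2)^2\le(A_U(y)+C_\lambda)\int q_U .$$
By (10), $\lambda\int q_U\le A_U(y)-A_V(y)$. Thus $\alpha_\infty(\lambda)(\alpha_\infty(\lambda)-\alpha)\ge\lambda$, and we let $\lambda\downarrow0$.

(ii) By (18), $\tau^{-2}\le\beta_c\le2\gamma$. It suffices to show that $\limsup_{\nu\to\infty}\tau\le(2\gamma)^{-1/2}$.

Fix $0<\theta<\sqrt{2\gamma}$ and a small $\varepsilon$, and take $\nu$ so large that $k(\varepsilon)=1$. Let $U=U_{k,-\mu}$ and $|y|=r$. Then $U\le\gamma$, and (12) bounds the time spent in uncovered cells. Inequality (10) with $U'\equiv\theta^2/2$ gives
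$$\Big(\gamma-\mu-\frac{\theta^2}2\Big)\int q_U\le(\sqrt{2\gamma}-\theta)r+\gamma C_1\varepsilon\Big(r+\int q_U\Big)+o(r).$$
By (10) and concavity, $\alpha_k'(0-)\le\liminf_r r^{-1}\int q_U$. Letting $\mu\downarrow0$, we find
$$\tau\le\frac{\sqrt{2\gamma}-\theta+\gamma C_1\varepsilon}{\gamma-\theta^2/2-\gamma C_1\varepsilon}.$$
Now let $\varepsilon\downarrow0$, and then $\theta\uparrow\sqrt{2\gamma}$.

(iii) Let $d=1$, and let $\sigma$ be the hitting time of the point $1$. By (15), the strong Markov property and the ergodic theorem,
$$\alpha_k(\lambda)=\mathbf E\big[-\log\mathbb E_0\,e^{-\int_0^\sigma U_{k,\lambda}}\big].$$
The integrand is bounded by (H1), and it is concave and smooth on $(-\mu_k,1)$. So $\alpha_k$ is differentiable at $0$ for finite $k$. Since $\alpha_k\le\alpha_\infty$ on $[0,1]$, we get $\tau\le\tau_+$. □

# 6. Proof of Theorem 1

Throughout this section, $n$ is a large integer and $L:=\log n$. Since $R_t\le e^{\beta_2}R_{\lceil t\rceil}$, upper estimates need only be proved at integer times.

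## 6.1. The general estimates

Markov's inequality and Borel–Cantelli give $R_n\le n^{3/2}$ eventually. This proves the upper estimate in (i).

For the lower estimate, let $\rho:=n/L^{10}$ and $s:=\lceil2n\varepsilon_n/\beta_2\rceil$, with $\varepsilon_n$ from Lemma 10(a). Consider the following thinning. Until time $s$ the branching rate is $\beta_2-V_\rho$. At time $s$ only the particles in $B_1$ are kept. Afterwards the rate is $\beta_2-V_n$. Put
$$\hat m:=e^{\beta_2n-s\Lambda_\rho}\,u_{V_n}(n-s,0).$$

By Lemma 8(a,d), the mean size from time $0$ and a point of $B_1$ is at least $\underline m:=e^{-C\rho}\hat m$. Also $\hat m\ge e^{(\beta_2-\Lambda_\rho)n-C\rho}$.

By Lemma 8(a,b), the mean size from any time up to $s$ is at most $n^C\hat m$. From a later time it is at most
$$n^Ce^{(\beta_2-\Lambda_n)(n-s)}\le n^Ce^{(\beta_2-\Lambda_\rho)n},$$
by the choice of $s$. Finally, (6) and Lemma 8(b) give
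$$m_n\le2e^{\beta_2n}u_{V_n}(n,0)\le n^Ce^{s(\Lambda_\rho-\Lambda_n)}\hat m\le n^Ce^{s\varepsilon_n}\hat m .$$
Lemma 12 therefore applies with $\sigma_n=C\rho$ and $\delta_n=Cn\varepsilon_n^2$. Since $\rho L=o(n\varepsilon_n^2)$, this proves (i).

## 6.2. Upper estimate below the critical rate

Assume $\beta_2\tau<\alpha$, and fix $v\in(\beta_2/\alpha,1/\tau)$. The mean number of lines of descent that exit $B_{vs}$ by time $s$ is at most $e^{\beta_2s-\alpha vs+o(s)}$, by (16). Hence almost surely
$$\text{no particle exits }B_{vs}\text{ by time }s,\text{ for all large integers }s.\tag{19}$$
We show that paths with this property contribute little to the mean.

Let $s\in\mathbb N$, $\rho$ and $g$ be deterministic functions of $n$ with
$$\sqrt n\le s=o(\rho),\qquad\rho=o(n),\qquad g\ge L^{-7/2}.$$
Put $r:=vs$ and $\mu:=\Lambda_\rho+C_3\rho/n$. If $C_3$ is large, Lemma 8(d) gives $u(n-s',y)\ge e^{-\mu(n-s')}$ for $|y|\le r$ and $0\le s'\le s$. Lemma 8(c) then gives
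$$u(n-s,y)\le n^Ce^{\mu(s-s')}u(n-s',y).\tag{20}$$

Put $f(s'):=\langle b_0,T_{s'}^{V_{C_2r}}b_y\rangle$. By the Markov property and Lemma 8(a), $u(n,0)\ge cf(s')u(n-s',y)$. By (H2), $T_s^{V_{C_2r}}b_y(0)\le C\int_{s+1}^{s+2}f$. Combine these bounds with (20), and average over $s'\in[0,s]$. We obtain
$$\frac{T_s^{V_{C_2r}}b_y(0)\,u(n-s,y)}{u(n,0)}\le n^C\,\frac{\int_s^\infty e^{\mu s'}f(s')\,ds'}{\int_0^se^{\mu s'}f(s')\,ds'}=n^C\,\frac{Q_U(\zeta>s)}{Q_U(\zeta\le s)},\tag{21}$$
where $U:=V_{C_2r}-\mu$.

Suppose now that
$$\Lambda_{C_2r}-\Lambda_\rho\ge2g+C_3\rho/n.\tag{22}$$
Then Lemma 15 applies to $U-g$. Markov's inequality, (10) and $\tau v<1$ give
$$Q_U(\zeta>s)\le e^{-gs+A_U(y)-A_{U-g}(y)}\le\exp\Big(-gs+g\int q_{U-g}\Big)\le e^{-cgs}.$$

Let $N$ count the particles at time $n$ whose ancestors stayed in $B_r$ until time $s$. Sum (21) over a covering of $B_r$ by unit balls to get $E^\omega N\le n^Ce^{-cgs}m_n$. By Borel–Cantelli, $N\le n^2E^\omega N$ eventually. By (19), $N=|Z_n|$ eventually. Thus almost surely
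$$R_n\le e^{-cgs}\quad\text{for all large }n\text{ satisfying (22)}.$$

Fix $\eta\in(0,1/2)$. First take $s=\lceil n^{1-\eta}\rceil$, $\rho=n/L^3$ and $g=L^{-3}$. By (7), condition (22) holds for all large $n$. Together with (i), this proves the almost sure assertion in (ii).

Next take $g=L^{-1-2/d-\eta}$, $\rho=ng$ and $s=\lceil\rho L^{-\eta}\rceil$. By Lemma 10(b) with $\eta/2$, condition (22) holds with probability tending to one. Since $gs\ge nL^{-2-4/d-3\eta}$ and $\eta$ is arbitrary, (ii) follows.

## 6.3. Lower estimate above the critical rate

Assume $\beta_2\tau>\alpha$. Fix a finite $k$ and numbers $\theta,\theta'$ with
$$\alpha/\beta_2<\theta<\theta'<\alpha_k'(0-).$$
Thin $Z$ by deleting, at each integer time $1\le j\le n$, the particles with $|x|>L^9+j/\theta$. By (17) and $\alpha/\theta<\beta_2$, the mean size at time $n$ from any starting time and point is at most $e^{CL^9}m_n$.

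For $x\in B_1$, (H2) gives $T_jb_y(x)\le C\Gamma_V(0,y)$. The mean number of particles lost by thinning is therefore at most $Cm_n$ times
$$\sum_{j=1}^n\ \sum_{y:\,|y|\ge L^9-1+j/\theta}\frac{\Gamma_V(0,y)\,u(n-j,y)}{u(n,0)},\tag{23}$$
where $y$ runs over a fixed lattice whose unit balls cover $\mathbb R^d$. It suffices to show that (23) tends to zero. Indeed, Lemma 12 then applies with $\underline m=cm_n$, $\sigma_n=CL^9$ and $\delta_n=C$, and yields (iii).

Fix a small $\varepsilon>0$. The terms with $|y|\ge\varepsilon n$ have negligible sum, by (2), (3) and $\alpha>0$.

Let $r:=|y|\le\varepsilon n$, and put $\mu:=r^{-1/4}$ and $U:=U_{k,-\mu}$. By (3) and concavity,
$$Q_U(\zeta\le\theta'r)\le e^{\mu\theta'r+A_U(y)-A_V(y)}\le\exp(-cr^{3/4}+Cr^{2/3})\le\tfrac14 .$$
By (11), $Q_U(\zeta>Cr)\le1/4$. Therefore $f(s):=\langle b_0,T_sb_y\rangle$ satisfies
$$\int_{\theta'r}^{Cr}e^{\mu s}f(s)\,ds\ge\tfrac12\Gamma_U(0,y)\ge\tfrac12\Gamma_V(0,y).$$
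So $f(s)\ge e^{-Cr^{3/4}}\Gamma_V(0,y)$ for some $s\in[\theta'r,Cr]$. If $\varepsilon$ is small, then $s\le n$, and
$$u(n,0)\ge ce^{-Cr^{3/4}}\,\Gamma_V(0,y)\,u(n-s,y).$$

On the other hand, $j\le\theta r$, so $s-j\ge cr$. By (6), (7) and Lemma 8(b) for $V_{2n}$,
$$u(n-j,y)\le n^Ce^{-crL^{-2}}u(n-s,y)+Ce^{-cn}.$$
The corresponding term of (23) is thus at most $n^C\exp(Cr^{3/4}-crL^{-2})+e^{-cn}$. Since $r\ge L^9-1$, we have $r^{3/4}=o(rL^{-2})$, and the sum tends to zero. □

# 7. Proof of Theorem 2

Fix a typical $\omega$; constants may now depend on it. The uniform convergence below is an analogue of Biggins' theorem [2].

## 7.1. Convergence

Since $\beta_2\tau_+>\alpha$, for small $\lambda>0$ we have $1/2<\alpha/\alpha_\infty(\lambda)<\beta_2/(\beta_2+\lambda)$. Fix such a $\lambda$, and choose $\vartheta\in(1/2,1)$ with
$$\vartheta\alpha_\infty(\lambda)>\alpha,\qquad\vartheta(\beta_2+\lambda)<\beta_2.\tag{24}$$
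Let $p_t$ be the kernel of $T_t$, and let $(\mathcal F_t)$ be the filtration of $Z$. Put
$$Y_n(y):=\langle Z_n,p_1(\cdot,y)\rangle,\qquad\Delta_n(y):=Y_n(y)-E^\omega[Y_n(y)\mid\mathcal F_{n-1}].$$
By (H2) and (3),
$$\xi:=E^\omega Y_n(y)=e^{\beta_2n}p_{n+1}(0,y)\le Ce^{(\beta_2+\lambda)n}\,\Gamma_{V+\lambda}(0,y)\le Ce^{(\beta_2+\lambda)n-\alpha_\infty(\lambda)|y|+C|y|^{2/3}} .$$

Given $\mathcal F_{n-1}$, the variable $Y_n(y)$ is a sum of independent terms. Since $p_1$ is bounded, the second moment formula bounds the second moment of each term by $C$ times its mean. Hence
$$E^\omega|\Delta_n(y)|\le C\min(\xi,\xi^{1/2})\le C\xi^\vartheta .$$

For $t\ge n+1$, let $M_n^t:=E^\omega[R_t\mid\mathcal F_n]$. By (17),
$$|M_n^t-M_{n-1}^t|=e^{-\beta_2n}\Big|\int\Delta_n(y)\frac{u(t-n-1,y)}{u(t,0)}\,dy\Big|\le S_n,$$
where
$$S_n:=Ce^{-(\beta_2-\varepsilon)n}\int|\Delta_n(y)|\,e^{(\alpha+\varepsilon)|y|}\,dy .$$
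The variable $S_n$ does not depend on $t$. For small $\varepsilon$, (24) gives $E^\omega S_n\le Ce^{-cn}$.

If $u(t,\cdot)/u(t,0)\to h$ along a sequence, then $M_n^t\to M_n(h)$ by Lemma 9. Thus $|M_n(h)-M_{n-1}(h)|\le S_n$ on $\mathcal H$. So $M_n$ converges uniformly, almost surely and in mean, to a continuous function $M$ with $E^\omega M(h)=1$.

For $t\in[n+1,n+2]$, the conditional variance of $|Z_t|$ given $\mathcal F_n$ is at most $C|Z_n|$. Hence $E^\omega|R_t-M_n^t|\le Cm_n^{-1/2}$. This is summable over $n$ and over a grid of times of mesh $1/n$. Between grid points, $|Z_t|$ is monotone, while $m_t$ and $m_tM_n^t$ change by a factor of at most $e^{\beta_2/n}$. Since $M_n^t\le1+\sum_jS_j$, it follows that
$$\sup_{t\in[n+1,n+2]}|R_t-M_n^t|\to0\quad\text{a.s.}$$
Consequently $\limsup_t|R_t-M_j^t|\le\sum_{n>j}S_n$ for every $j$. By Lemma 9, the set of limit points of $R_t$ is $M(\mathcal H)$.

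## 7.2. Positivity

Let $h_0\in\mathcal H$. Since $M$ is continuous and $E^\omega M(h_0)=1$, there is a closed neighborhood $F$ of $h_0$ for which
$$\mathcal S:=\Big\{\liminf_n\min_{h\in F}M_n(h)>0\Big\}$$
has positive probability. If $\mathcal S$ holds for the descendants of one particle, then it holds for the whole population.

Fix $0<\delta<\min(1,P^\omega(\mathcal S)/\beta_2)$. Let $w(x)$ be the probability of $\mathcal S$ for the descendants of a particle located at $x$ at time $\delta$. The probability of a branching before time $\delta$ is at most $\beta_2\delta$, so $\mathbb E_0w(W_\delta)>0$. Therefore
$$P_x^\omega(\mathcal S)\ge\mathbb E_xw(W_\delta)\ge c\qquad(x\in B_1).$$
By Lemma 11, $P^\omega(\mathcal S^c\mid\mathcal F_n)\le(1-c)^{Z_n(B_1)}\to0$. So $\mathcal S$ has probability one. Finitely many such neighborhoods cover $\mathcal H$, and hence $\min_{\mathcal H}M>0$. □

# 8. Proof of Theorem 3

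Let $\Omega_0$ be the set of environments in which $R_t$ converges in probability to a limit $R$ that is not a.s. zero. Suppose that $\mathbf P(\Omega_0)>0$.

Fix $\omega\in\Omega_0$. Let $P_*$ be the law of $Z$ started from a random point with an everywhere positive density. Convergence in $P_*$-probability does not depend on the choice of this density. Condition on the absence of branching before time $1$, and use Lemma 9. This shows that $|Z_t|/m_t$ converges in $P_*$-probability to some $Y$.

Put $h(x):=E_x^\omega Y$. By Fatou's lemma, $h(x)\le e^{C|x|}$ almost everywhere. Particle positions at a time $s>0$ have densities, so we may decompose $Y$ and $R$ over the particles alive at time $s$. This gives $h=T_sh$ almost everywhere, and $T_1h(0)=E^\omega R>0$. Thus $h$ has a positive version solving $\frac12\Delta h=Vh$. By (H1), $\log h$ is Lipschitz.

If two deterministic normalizations of $|Z_t|$ both give finite nonzero limits in $P_*$-probability, then the limits are proportional. So, up to a constant factor, $h$ does not depend on the point used as origin. By ergodicity, almost every $\omega$ has an integer translate in $\Omega_0$. Hence the increments of $\log h$ are defined for almost every $\omega$, and they are stationary under $\mathbb Z^d$. By the symmetry $x\mapsto-x$, they have mean zero.

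The ergodic theorem in each rational direction, together with the Lipschitz bound, now gives $\log h(x)=o(|x|)$. By (16),
$$h(0)=\mathbb E_0\big[e^{-\int_0^{\sigma_r}V}h(W_{\sigma_r})\big]\le e^{-\alpha r+o(r)}\longrightarrow0,$$
which is a contradiction. □

# Appendix A. Proof of Lemma 10

Write $\Lambda(z,\ell):=\Lambda(\gamma1_{K\cup B(z,\ell)^c})$. This variable has the law of $\Lambda_\ell$ and depends only on the points in $\overline B(z,\ell+a)$. It is at least $\Lambda_\rho$ if $B(z,\ell)\subset B_\rho$. It is at most $\lambda(z,\ell)$, the principal Dirichlet eigenvalue of $-\frac12\Delta+V$ in $B(z,\ell)$.

Apply (4) to a partition of unity subordinate to balls of radius $\ell\le r$, centered on a lattice of mesh $c\ell$. If $\Lambda_r+C\ell^{-2}<\gamma$, we obtain
$$\min_z\lambda(z,\ell)\le\Lambda_r+C\ell^{-2},\tag{25}$$
where the minimum is over the at most $C(r/\ell)^d$ balls meeting $B_r$.

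**Proof of (a).** Let $F(\lambda):=\mathbf P(\Lambda_\ell\le\lambda)$ and $\varepsilon=1/j$, with $j\ge2$ an integer. We claim that
$$F((1+C\varepsilon)\lambda)\ge F(\lambda)^{1-\varepsilon}.\tag{26}$$

The event $\{\Lambda_\ell\le\lambda\}$ is preserved by deleting points. Write $\omega$ as a union of $j$ independent processes of intensity $\nu/j$. The generalized Hölder inequality [7] states that $\mathbf E\prod_if_i\le\prod_i\|f_i\|_{j-1}$ if $f_i$ does not depend on the $i$th process. Hence at intensity $(1-\varepsilon)\nu$ the event has probability at least $F(\lambda)^{1-\varepsilon}$. (For the percolation analogue, see [9, Theorem 2.38].)

Contract such a configuration by the factor $\theta:=(1-\varepsilon)^{1/d}$, which restores the intensity $\nu$. We may assume that $\lambda<\gamma$. Let $\phi$ be the normalized ground state before contraction. Its contraction has energy at most
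$$\frac1{2\theta^2}\int|\nabla\phi|^2+\gamma\int_{K_{a/\theta}\cup B_\ell^c}\phi^2 .$$
Within the Voronoi cell of a Poisson point, the homothety of ratio $\theta$ about that point maps $K_{a/\theta}$ into $K$, and moves its points by at most $C\varepsilon$. By (H1), $\int_{K_{a/\theta}}\phi^2\le(1+C\varepsilon)\int_K\phi^2$. This proves (26).

Now let $L:=\log n$, $\ell:=\sqrt n$ and $\pi:=n^{-d/2}L^{-2}$. Put $\lambda_n:=\inf\{\lambda:F(\lambda)\ge\pi\}$. By (25) and a union bound, outside an event of probability $CL^{-2}$,
$$\lambda_n\le\Lambda_{2n}+C/n .$$
Take $j=\lfloor L/(30\log L)\rfloor$. Then (26) gives $F((1+C\varepsilon)\lambda_n)\ge\pi L^{15d}$. The ball $B_{n/L^{10}}$ contains $cn^{d/2}L^{-10d}$ balls of radius $\ell$ with independent values $\Lambda(z,\ell)$. So, outside an event of probability $\exp(-cL^3)$,
$$\Lambda_{n/L^{10}}\le(1+C\varepsilon)\lambda_n .$$
Apply Borel–Cantelli along $n=2^i$, and conclude by monotonicity and (7). □

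**Proof of (b).** We lower the eigenvalue by dilating the cloud. This idea is taken from Sznitman's work on hard obstacles [18]. Put
$$L:=\log r,\qquad\ell:=L^3,\qquad k:=L^\delta,\qquad s:=k^{d+3},\qquad\varepsilon:=(Ls^dk)^{-1},$$
with $\delta>0$ small. Tile space by cubes of side $k$. With probability tending to one, each ball in (25) meets at most $L$ cubes without Poisson points, because $Cr^d(CL^{3d}e^{-\nu k^d})^L\to0$.

Choose a minimizing ball in (25). Let $\lambda\le CL^{-2/d}$ be its eigenvalue, and let $\phi\ge0$ be its normalized eigenfunction. Let $S$ be the union of the empty cubes that it meets, so that $|S|\le Lk^d$. By (5),
$$\int_{S^c}\phi^2\le Ck^{d+1}\lambda=o(1).$$
The function $(\phi-\frac14(Lk^d)^{-1/2})_+$ therefore has norm at least $c$, and it is positive on a set of volume at most $16Lk^d$. The Faber–Krahn inequality gives
$$\int|\nabla\phi|^2\ge ck^{-2}L^{-2/d}.\tag{27}$$
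Let $\chi:=\min(1,\operatorname{dist}(\cdot,S)/s)$. The eigenvalue equation gives $\mathcal E_V(\chi\phi)=\lambda\|\chi\phi\|_2^2+\frac12\int|\nabla\chi|^2\phi^2$. Applying (5) again,
$$\|\chi\phi\|_2^2\le Ck^{2d+2}s^{-2}\lambda\le Ck^{-4}L^{-2/d}.\tag{28}$$

Dilate $\omega$ and $\phi$ by the factor $1+\varepsilon$, keeping $\phi$ normalized. Add an independent Poisson process of intensity $\nu(1-(1+\varepsilon)^{-d})$. The resulting cloud $\omega'$ has law $\mathbf P$.

By (27), the kinetic energy falls by at least $c\varepsilon k^{-2}L^{-2/d}$. The obstacles around the dilated points lie in $(1+\varepsilon)K$, so their contribution does not increase. An added obstacle meets $(1+\varepsilon)\{\chi<1\}$ with probability at most $C\varepsilon Ls^d=C/k$. Elsewhere, by (28), the added obstacles contribute at most $C\varepsilon k^{-4}L^{-2/d}$ in conditional mean. For small $\delta$, it follows that with probability tending to one,
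$$\Lambda_{3r}(\omega')\le\Lambda_r(\omega)+CL^{-6}-c\varepsilon k^{-2}L^{-2/d}\le\Lambda_r(\omega)-L^{-1-2/d-\eta}.$$

Fix $j$. For large $r$, the ball $B_\rho$ contains $j$ balls $B(z_i,3r)$ such that $\Lambda_r$ and the variables $\Lambda(z_i,3r)$ are independent. Apply the preceding coupling to each of these balls. Among $j+1$ independent copies of $\Lambda_r$, a given one is strictly smallest with probability at most $1/(j+1)$. Hence
$$\mathbf P\big(\Lambda_\rho>\Lambda_r-L^{-1-2/d-\eta}\big)\le\frac1{j+1}+o(1),$$
and we let $j\to\infty$. □

# Appendix B. Proof of Lemma 13

This is a greedy lattice animal estimate; compare [5, 14]. Let $p_0<1$ be the probability that a cell is not covered. It tends to zero as $\nu\to\infty$.

If $k_z=k\ge1$, then some $z'$ with $|z-z'|_\infty\le k^\kappa$ has $D_{z'}\ge k$. The latter event depends only on the points within distance $Ck^\kappa$ of $z$. Its probability is at most $Ck^{\kappa d}p_0^{ck}$.

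Suppose an animal $\mathcal A$ violates the inequality. Enlarge it to an animal with $n=|\mathcal A|+\lfloor r\rfloor\ge r$ sites. For some $k\ge k(\varepsilon)$, it has more than $\varepsilon n(1+k)^{-2\kappa-2}$ sites with $k_z=k$. Among them we can select
$$j:=\lceil c\varepsilon nk^{-\kappa'}\rceil,\qquad\kappa':=(d+2)\kappa+2,$$
sites that are far enough apart for the above events to be independent.

List these sites along a tour of a spanning tree. Their successive increments have total length at most $Cn$, so there are at most $(Cn/j)^{dj}$ possible lists. The probability of a violation with given $(k,n)$ is therefore at most
$$\big(C\varepsilon^{-d}k^Cp_0^{ck}\big)^j\le p_0^{ckj/2}.$$
The last inequality holds for all $k\ge k(\varepsilon)$ if $k(\varepsilon)$ is large, and for all $k\ge1$ if $p_0$ is small. Finally, $kj\ge\frac12\big(k+(c\varepsilon n)^{1/\kappa'}\big)$. Summing over $k$ and over $n\ge r$ proves the lemma. □
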